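\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,mathtools,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Matchings, monogamy of entanglement, and optimal product-state
approximations for qudit Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=\sum_{e\in E}h_e$ be a $2$-local Hamiltonian with positive semidefinite
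terms, acting on $d$-dimensional qudits at the vertices of a graph $G=(V,E)$.
Gharibian and Kempe showed that some product state has energy at least
$\lmax(H)/d$, which is best possible, and left open whether such a state can be
found efficiently. We give a deterministic polynomial-time algorithm that finds
one, for every $d$, when the terms have no one-body parts.

The algorithm computes a single maximum weight matching. Its analysis rests on
an inequality valid for all positive terms: if $c(h)$ is the larger of the norms
of the two partial traces of $h$, then
\[
 \lmax(H)\le \sum_{e\in E}c(h_e)+\max_M\sum_{e\in M}\bigl(\|h_e\|-c(h_e)\bigr),
\]
where $M$ ranges over the matchings of $G$.

For projections onto maximally entangled states, this replaces the factor $5/4$
in the monogamy bound of Jorquera, Kolla, Kordonowy, Sandhu and Wayland by the
optimal factor $1$. It follows that, in every local dimension, the normalized
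amounts by which the pairwise fully entangled fractions of a state exceed $1/d$
form a point of the matching polytope.
\end{abstract}

\section{Introduction}

Fix an integer $d\ge 2$, and let $G=(V,E)$ be a finite simple graph with a copy
of $\C^d$ at each vertex. For $U\subset V$, write $\HH_U=\bigotimes_{v\in U}\C^d$.
A \emph{positive $2$-local Hamiltonian} on $G$ is an operator
\[
 H=\sum_{e\in E}h_e
\]
on $\HH_V$, where each $h_e$ is a positive semidefinite operator on $\HH_e$,
extended by the identity on the other vertices. The \emph{energy} of a unit
vector $\psi$ is $\langle\psi,H\psi\rangle$, so the maximum energy is the largest
eigenvalue $\lmax(H)$. A \emph{product state} is a unit vector of the form
$\bigotimes_{v\in V}\xi_v$.

Product states always capture a fraction of the maximum energy that depends only
on $d$.

\begin{theorem}[Gharibian, Kempe \cite{GK}]\label{thm:gk}
Let $H$ be a positive $2$-local Hamiltonian. Then some product state has energy
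at least $\lmax(H)/d$.
\end{theorem}

A unit vector in $\C^d\otimes\C^d$ is \emph{maximally entangled} if all its
squared Schmidt coefficients equal $1/d$. If $H$ is the projection onto such a
vector, then $\lmax(H)=1$, while every product state has energy at most $1/d$.
Thus the factor in Theorem \ref{thm:gk} cannot be improved.

The proof of Theorem \ref{thm:gk} starts from a top eigenvector of $H$, and
Gharibian and Kempe obtained an efficient version of it only for dense instances.
A random product state guarantees just $\lmax(H)/d^2$. This leaves the following
question.

\begin{problem}\label{prob:gk}
Given a positive $2$-local Hamiltonian $H$, can one find in polynomial time a
product state of energy at least $\lmax(H)/d$?
\end{problem}

Following Parekh and Thompson \cite{PT20}, we call $H$ \emph{strictly quadratic}
if its terms have no one-body parts, that is, if both partial traces of each
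$h_e$ are multiples of the identity. This class contains Quantum Max-Cut,
Quantum Max-$d$-Cut, the EPR and XY Hamiltonians, and classical unique games.

Most work on Problem \ref{prob:gk} concerns qubits ($d=2$). Gharibian and Parekh
\cite{GP} reached the ratio $0.498$ for Quantum Max-Cut, and general positive
terms were studied in \cite{HLP,PT20}. Parekh and Thompson \cite{PT22} attained
the optimal ratio $1/2$ for Quantum Max-Cut by rounding the second level of the
quantum Lasserre hierarchy. Their algorithm also applies to all strictly
quadratic qubit Hamiltonians, where its guarantee was verified numerically. For
$d\ge3$, Carlson, Jorquera, Kolla, Kordonowy and Wayland \cite{CJKKW} treated
Quantum Max-$d$-Cut. Jorquera, Kolla, Kordonowy, Sandhu and Wayland \cite{JKKSW}
obtained the ratio $1/d$ when each term is a multiple of the projection onto a
maximally entangled vector, but their algorithm outputs entangled states.

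We solve Problem \ref{prob:gk} for strictly quadratic Hamiltonians, in every
local dimension and with terms of any rank.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm, running in time polynomial in $|V|$ and $d$,
that receives a strictly quadratic positive $2$-local Hamiltonian $H$ and returns
a product state of energy at least $\lmax(H)/d$.
\end{theorem}

The single-edge example above is strictly quadratic, so no algorithm that returns
product states has a better ratio on this class. We treat eigenvalue and singular
value decompositions of the local terms as exact; finite precision is discussed
after the proof. Our solution does not extend to terms with one-body parts, for
which we obtain a weaker guarantee (see Section \ref{sec:conc}).

For $w\in\R^E$, let $\nu(G,w)$ be the maximum of $\sum_{e\in M}w_e$ over all
matchings $M$ of $G$, the empty one included. For a positive semidefinite
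operator $h$ on $\HH_{\{u,v\}}$, define
\[
 c(h)=\max\{\|\tr_u h\|,\ \|\tr_v h\|\},
\]
where $\|\cdot\|$ is the operator norm. Theorem \ref{thm:main} is derived from
the next bound, which needs no assumption on one-body parts.

\begin{theorem}\label{thm:bound}
Let $H=\sum_{e\in E}h_e$ be a positive $2$-local Hamiltonian on $G$, and let
$w_e=\|h_e\|-c(h_e)$. Then
\[
 \lmax(H)\le\sum_{e\in E}c(h_e)+\nu(G,w).
\]
\end{theorem}

The proof of Theorem \ref{thm:bound} builds on the induction by which Bakshi,
Basu, Kothari and Li \cite{BBKL} bounded the Laplacian eigenvalues of token
graphs, and has the following steps. We first bound the overlap of two terms that
share a vertex by their partial traces (Lemma \ref{lemma:overlap}). We then study
the excess $\lmax(H)-\sum_e c(h_e)$, and show that there is always an edge $e$
such that deleting both its ends lowers the excess by at most $w_e$ (Lemma
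\ref{lemma:deletion}). Repeated deletion produces a matching. Finally, for
strictly quadratic $H$, any matching yields a product state that collects a
$1/d$ fraction of the corresponding bound (Proposition \ref{prop:rounding}).

Our second topic is monogamy of entanglement. A \emph{maximal entanglement
Hamiltonian} has the form $H=\sum_{e\in E}w_eP_e$, where $w_e\ge0$ and $P_e$ is
the projection onto a maximally entangled vector, which may depend on $e$. Write
$W=\sum_e w_e$. It was proved in \cite[Theorem A]{JKKSW} that
\begin{equation}\label{eq:old}
 \lmax(H)\le\frac Wd+\frac54\Bigl(1-\frac1d\Bigr)\nu(G,w),
\end{equation}
and the authors asked whether their bounds can be improved. The inequality was
known without the factor $5/4$ in special cases. These include stars and
triangles \cite{KKR,AGM,JKKSW}, and complete graphs with equal EPR terms
\cite{ACGNORV}. For the Quantum Max-Cut and EPR Hamiltonians on qubits, it follows
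from the token graph conjectures of Apte, Parekh and Sud \cite{APS}, proved in
\cite{BBKL}. Theorem \ref{thm:bound} removes the factor in general.

\begin{corollary}\label{cor:me}
Every maximal entanglement Hamiltonian satisfies
\[
 \lmax(H)\le\frac Wd+\Bigl(1-\frac1d\Bigr)\nu(G,w).
\]
\end{corollary}

Equality can hold on every star and every complete graph (Proposition
\ref{prop:tight}).

Let $\rho$ be a density matrix on $\HH_V$, with reduced state $\rho_e$ on the
edge $e$. The \emph{fully entangled fraction} $F_e(\rho)$ is the maximum of
$\langle\phi,\rho_e\phi\rangle$ over all maximally entangled $\phi\in\HH_e$. It
is at most $1/d$ when $\rho_e$ is separable. We define $x(\rho)\in[0,1]^E$ by
\[
 x_e(\rho)=\max\Bigl\{0,\ \frac{d\,F_e(\rho)-1}{d-1}\Bigr\}.
\]
All linear inequalities satisfied by these vectors can now be determined.

\begin{theorem}\label{thm:polytope}
For every $d\ge2$, the convex hull of the vectors $x(\rho)$, over all density
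matrices $\rho$ on $\HH_V$, is the matching polytope of $G$.
\end{theorem}

We also sharpen the analysis of the algorithm in \cite{JKKSW}, which is adapted
from that of Lee and Parekh \cite{LP}. It takes a maximum weight matching $M$ and
outputs the density matrix $\sigma_M$ that equals $P_e$ on each $e\in M$ and is
maximally mixed on the remaining vertices.

\begin{corollary}\label{cor:degree}
Let $H$ be a maximal entanglement Hamiltonian on a graph of maximum degree at
most $\Delta$. Then
\[
 \tr(H\sigma_M)\ge\frac{\Delta+d^2}{d(\Delta+d)}\,\lmax(H).
\]
This ratio is best possible for the algorithm whenever $\Delta$ is even. It is at
least $1/2$ for all $d$ when $\Delta\le8$.
\end{corollary}

Previously, the ratio $1/2$ for all $d$ was known for unweighted regular graphs
of degree at most $5$ \cite[Theorem B]{JKKSW}.

Section \ref{sec:prel} collects the facts about partial traces and matchings that
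we use. Theorems \ref{thm:bound} and \ref{thm:main} are proved in Section
\ref{sec:bound}, the former also for terms acting on more than two qudits.
Section \ref{sec:monogamy} contains the proofs of Theorem \ref{thm:polytope} and
Corollaries \ref{cor:me} and \ref{cor:degree}. We close with some open questions
in Section \ref{sec:conc}.

\section{Preliminaries}\label{sec:prel}

\subsection{Partial traces and Schmidt bases}

All Hilbert spaces are complex and finite-dimensional. For a unit vector $\phi$,
we write $\phi\phi^*$ for the projection onto its span. A positive semidefinite
operator $A$ satisfies $\|A\|=\lmax(A)$, and its square root $A^{1/2}$ commutes
with every operator that commutes with $A$.

The first lemma is a Cauchy--Schwarz estimate for two operators sharing a tensor
factor. For projections onto maximally entangled vectors, it reduces to the
familiar fact that the product of two overlapping ones has norm $1/d$.

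\begin{lemma}\label{lemma:overlap}
Let $A$ and $B$ be positive semidefinite operators on $X\otimes Y$ and
$Y\otimes Z$, respectively. Then
\[
 \bigl\|(A^{1/2}\otimes I_Z)(I_X\otimes B^{1/2})\bigr\|^2
 \le\|\tr_YA\|\cdot\|\tr_YB\|.
\]
\end{lemma}
\begin{proof}
Let $y_1,\ldots,y_r$ be an orthonormal basis of $Y$. Define linear maps
$S_a:X\to X\otimes Y$ and $T_a:Z\to Y\otimes Z$ by
\[
 S_ax=A^{1/2}(x\otimes y_a),\qquad T_az=B^{1/2}(y_a\otimes z).
\]
Then $\sum_aS_a^*S_a=\tr_YA$ and $\sum_aT_a^*T_a=\tr_YB$. Let $K$ be the product
in the statement. Inserting $I_Y=\sum_ay_ay_a^*$ between its two factors gives
\[
 K=\sum_{a=1}^r S_a\otimes T_a^*,
\]
viewed as a map from $X\otimes(Y\otimes Z)$ to $(X\otimes Y)\otimes Z$. Each
summand also factors through $(X\otimes Y)\otimes(Y\otimes Z)$, as
\[
 S_a\otimes T_a^*=(I_{X\otimes Y}\otimes T_a^*)(S_a\otimes I_{Y\otimes Z}).
\]
Hence, for unit vectors $\xi$ and $\eta$,
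\begin{align*}
 |\langle\eta,K\xi\rangle|^2
 &=\Bigl|\sum_a\bigl\langle(I\otimes T_a)\eta,\ (S_a\otimes I)\xi\bigr\rangle\Bigr|^2\\
 &\le\Bigl(\sum_a\|(I\otimes T_a)\eta\|^2\Bigr)
     \Bigl(\sum_a\|(S_a\otimes I)\xi\|^2\Bigr)
 \le\|\tr_YB\|\cdot\|\tr_YA\|.\qedhere
\end{align*}
\end{proof}

Every unit vector $\phi\in\C^d\otimes\C^d$ can be written as
$\phi=\sum_{a=1}^d\sqrt{s_a}\,x_a\otimes y_a$, where $s_a\ge0$ and
$\{x_a\}$, $\{y_a\}$ are orthonormal bases of $\C^d$. We call these \emph{Schmidt
bases} of $\phi$. The numbers $s_a$ are the eigenvalues of both partial traces of
$\phi\phi^*$, so $c(\phi\phi^*)=\max_as_a$.

\begin{lemma}\label{lemma:schmidt}
Let $h$ be a positive semidefinite operator on $\C^d\otimes\C^d$, and let $\phi$
be a unit vector with Schmidt bases $\{x_a\}$, $\{y_a\}$. Then
\[
 \sum_{a=1}^d\langle x_a\otimes y_a,\ h(x_a\otimes y_a)\rangle
 \ge\langle\phi,h\phi\rangle.
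\]
\end{lemma}
\begin{proof}
The vectors $x_a\otimes y_a$ are orthonormal, and their span contains $\phi$. The
left side is the trace of the compression of $h$ to this span. The compression is
positive semidefinite, so its trace is at least its largest eigenvalue, which is
at least $\langle\phi,h\phi\rangle$.
\end{proof}

\subsection{Matching theory}

A \emph{hypergraph} $G=(V,E)$ is a family $E$ of subsets of $V$, called edges. We
call it \emph{simple} if every edge has at least two vertices and no edge contains
another. A \emph{matching} is a set of pairwise disjoint edges, and $\nu(G,w)$ is
defined as for graphs. The \emph{matching polytope} $\mathcal P(G)\subset\R^E$ is
the convex hull of the indicator vectors of the matchings.

\begin{lemma}\label{lemma:separation}
Let $G=(V,E)$ be a hypergraph, and let $x\in\R^E$ be non-negative. If
$\sum_ew_ex_e\le\nu(G,w)$ for every non-negative $w\in\R^E$, then
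$x\in\mathcal P(G)$.
\end{lemma}
\begin{proof}
Let $w\in\R^E$ be arbitrary, and put $w_e^+=\max\{w_e,0\}$. Subsets of matchings
are matchings, so $\nu(G,w^+)=\nu(G,w)$. Therefore
\[
 \sum_ew_ex_e\le\sum_ew^+_ex_e\le\nu(G,w),
\]
and no hyperplane separates $x$ from $\mathcal P(G)$.
\end{proof}

For graphs, we use two classical results.

\begin{theorem}[Edmonds \cite{Edm}]\label{thm:edmonds}
Let $G=(V,E)$ be a graph. A maximum weight matching of $G$ can be computed in
polynomial time. Moreover, $\mathcal P(G)$ consists of the non-negative
$x\in\R^E$ such that $\sum_{e\ni v}x_e\le1$ for all $v\in V$, and
$\sum_{e\subset U}x_e\le(|U|-1)/2$ for all $U\subset V$ of odd size.
\end{theorem}

\begin{theorem}[Vizing \cite{Viz}]\label{thm:vizing}
The edges of a simple graph of maximum degree at most $\Delta$ can be partitioned
into $\Delta+1$ matchings.
\end{theorem}

\section{The matching bound and product states}\label{sec:bound}

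The induction behind Theorem \ref{thm:bound} uses no tensor structure, so we
state it for general operators. Let $A_1,\ldots,A_m$ be non-zero positive
semidefinite operators on a Hilbert space, let $c_1,\ldots,c_m>0$, and let
$\Gamma$ be a graph on $[m]=\{1,\ldots,m\}$. Assume that, for all $i\ne j$,
\begin{equation}\label{eq:hyp}
 \begin{cases}
  \|A_i^{1/2}A_j^{1/2}\|^2\le c_ic_j & \text{if $i$ and $j$ are adjacent in $\Gamma$},\\
  A_iA_j=A_jA_i & \text{otherwise.}
 \end{cases}
\end{equation}
For $S\subset[m]$, write $A_S=\sum_{i\in S}A_i$, and define the \emph{excess} of
$S$ by
\[
 \eps(S)=\|A_S\|-\sum_{i\in S}c_i.
\]
In particular, $\eps(\emptyset)=0$. Let $N[i]$ consist of $i$ and its neighbors
in $\Gamma$.

\begin{lemma}\label{lemma:deletion}
Assume \eqref{eq:hyp}, and let $\emptyset\ne S\subset[m]$. Then there is $i\in S$
such that
\[
 \eps(S)\le\|A_i\|-c_i+\eps(S\setminus N[i]).
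\]
\end{lemma}
\begin{proof}
Let $\lambda=\|A_S\|>0$, and let $\psi$ be a unit vector with
$A_S\psi=\lambda\psi$. For $j\in S$, put $g_j=A_j^{1/2}\psi$. Since
$\sum_{j\in S}\|g_j\|^2=\lambda$, not all of these vectors vanish. Choose
$i\in S$ maximizing $\|g_i\|^2/c_i$. Then $g_i\ne0$, and
\begin{equation}\label{eq:choice}
 \sqrt{c_ic_j}\,\|g_j\|\le c_j\|g_i\|\qquad\text{for all } j\in S.
\end{equation}

Let $N$ be the set of neighbors of $i$ in $S$, and let $R=S\setminus N[i]$. By
\eqref{eq:hyp}, $A_i^{1/2}$ commutes with $A_R$. Applying $A_i^{1/2}$ to the
eigenvalue equation therefore gives
\[
 \lambda g_i=A_ig_i+A_Rg_i+\sum_{j\in N}A_i^{1/2}A_j^{1/2}g_j.
\]
We take norms, and use \eqref{eq:hyp} and \eqref{eq:choice} on the last sum:
\[
 \lambda\|g_i\|\le\Bigl(\|A_i\|+\|A_R\|+\sum_{j\in N}c_j\Bigr)\|g_i\|.
\]
Divide by $\|g_i\|$ and subtract $\sum_{j\in S}c_j$. Since $S$ is the disjoint
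union of $\{i\}$, $N$ and $R$, the result is
$\eps(S)\le\|A_i\|-c_i+\eps(R)$.
\end{proof}

\begin{remark}
The splitting of $\lambda g_i$ into three parts is the ``derivative identity'' of
\cite{BBKL}. There, all terms are equal two-qubit interactions, the vectors in
the last sum are permuted copies of the $g_j$, and the resulting inequalities are
summed over all edges. Here we use a single index, chosen by \eqref{eq:choice},
which allows the norms and overlaps to vary from term to term. Bounding $\|A_S\|$
through the quantities $\|A_i^{1/2}A_j^{1/2}\|$ is also the method of
\cite{TFKW}, where no commutation is used.
\end{remark}

\begin{proposition}\label{prop:abstract}
Assume \eqref{eq:hyp}. Then every $S\subset[m]$ contains a set $J$, independent
in $\Gamma$, such that
\[
 \eps(S)\le\sum_{i\in J}\bigl(\|A_i\|-c_i\bigr).
\]
\end{proposition}
\begin{proof}
We use induction on $|S|$. For $S=\emptyset$, take $J=\emptyset$. Otherwise, let
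$i$ be given by Lemma \ref{lemma:deletion}, and let $J'$ be the independent set
that the induction hypothesis provides for $S\setminus N[i]$. No element of $J'$
is adjacent to $i$, so $J=J'\cup\{i\}$ is independent, and it satisfies the
inequality.
\end{proof}

For a set $e\subset V$ with $|e|\ge2$ and a positive semidefinite operator $h$ on
$\HH_e$, let
\[
 c(h)=\max\{\|\tr_Th\|:\ \emptyset\ne T\subsetneq e\}.
\]
When $|e|=2$ this is the earlier definition, so Theorem \ref{thm:bound} is the
graph case of the next result.

\begin{theorem}\label{thm:hyper}
Let $G=(V,E)$ be a simple hypergraph. For each $e\in E$, let $h_e$ be a positive
semidefinite operator on $\HH_e$, and put $w_e=\|h_e\|-c(h_e)$. Then
\[
 \lmax\Bigl(\sum_{e\in E}h_e\Bigr)\le\sum_{e\in E}c(h_e)+\nu(G,w).
\]
\end{theorem}
\begin{proof}
Deleting the edges with $h_e=0$ changes neither side, so we may assume that there
are none. Then $c(h_e)>0$ for all $e$, because partial traces preserve the trace.
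Let $\Gamma$ be the graph on $E$ in which two distinct edges are adjacent if they
intersect. We check \eqref{eq:hyp} for the operators $h_e$ on $\HH_V$ and the
numbers $c(h_e)$.

If $e\cap f=\emptyset$, then $h_e$ and $h_f$ commute. Suppose that $e\ne f$ and
$T=e\cap f\ne\emptyset$. As $G$ is simple, $T$ is a proper subset of both $e$ and
$f$. Apply Lemma \ref{lemma:overlap} with $X=\HH_{e\setminus T}$, $Y=\HH_T$ and
$Z=\HH_{f\setminus T}$. Tensoring with an identity does not change the norm, so
\[
 \|h_e^{1/2}h_f^{1/2}\|^2\le\|\tr_Th_e\|\cdot\|\tr_Th_f\|\le c(h_e)\,c(h_f).
\]
The independent sets of $\Gamma$ are the matchings of $G$. Proposition
\ref{prop:abstract} with $S=E$ now gives the bound.
\end{proof}

The following examples attain equality. Let $b_1,\ldots,b_d$ be the standard
basis of $\C^d$, and let $\Omega=d^{-1/2}\sum_ab_a\otimes b_a$ be the EPR vector.
Stars and complete graphs with EPR terms were analyzed in \cite{KKR,ACGNORV}; we
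give short direct arguments.

\begin{proposition}\label{prop:tight}
Theorem \ref{thm:bound} holds with equality in both of the following cases.
\begin{enumerate}
\item[(i)] $G$ is a star, and every term is $\phi\phi^*$ for the same unit vector
$\phi$, with the first tensor factor at the center.
\item[(ii)] $G$ is a complete graph, and every term is $\Omega\Omega^*$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Write $\phi=\sum_a\sqrt{s_a}\,x_a\otimes y_a$ with $s_1=\max_as_a$. If the
star has $m\ge1$ edges, the bound equals $1+(m-1)s_1$. For an edge $e$, let
$\alpha_e$ be the vector that equals $\phi$ on $e$ and $y_1$ on every other leaf.
Then $h_e\alpha_e=\alpha_e$, and $h_f\alpha_e=s_1\alpha_f$ for $f\ne e$. The
vector $\sum_e\alpha_e$ has positive inner product with
$x_1\otimes y_1^{\otimes m}$, so it is non-zero. It is an eigenvector of $H$ with
eigenvalue $1+(m-1)s_1$.

(ii) Let $n=|V|$ and $k=\lfloor n/2\rfloor$. The bound equals
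$\mu=k+\bigl(\binom n2-k\bigr)/d$. For a matching $M$ of size $k$, let $\alpha_M$
be the vector that equals $\Omega$ on each edge of $M$, and $b_1$ on the
uncovered vertex if there is one. For $e\in M$, we have $h_e\alpha_M=\alpha_M$.

Let $e=\{u,v\}\notin M$. One end of $e$, say $u$, is matched to some $u'\ne v$.
For every $\xi\in\C^d$,
\[
 h_e(\Omega_{u'u}\otimes\xi_v)=\frac1d\,\xi_{u'}\otimes\Omega_{uv},
\]
where the subscripts indicate the vertices. By linearity,
$h_e\alpha_M=\alpha_{M'}/d$, where $M'$ is obtained from $M$ by exchanging $u'$
and $v$.

Thus $H\alpha_M$ is a linear combination of vectors $\alpha_{M'}$ whose
coefficients sum to $\mu$. Each $\alpha_{M'}$ has inner product $d^{-k/2}$ with
$b_1^{\otimes n}$. It follows that
$\langle b_1^{\otimes n},H^t\alpha_M\rangle=\mu^td^{-k/2}$ for all $t\ge1$, and
hence $\lmax(H)\ge\mu$.
\end{proof}

It remains to turn a matching into a product state.

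\begin{proposition}\label{prop:rounding}
Let $H=\sum_{e\in E}h_e$ be a positive $2$-local Hamiltonian on a graph $G$, and
let $M$ be a matching of $G$. Then one can compute, deterministically and in time
polynomial in $|V|$ and $d$, a product state of energy at least
\[
 \frac1d\Bigl(\sum_{e\in M}\|h_e\|+\sum_{e\in E\setminus M}\frac{\tr h_e}{d}\Bigr).
\]
\end{proposition}
\begin{proof}
We assign an orthonormal basis $\xi_{v,1},\ldots,\xi_{v,d}$ to each vertex $v$.
The two ends of an edge $e\in M$ receive Schmidt bases of a top unit eigenvector
of $h_e$. The uncovered vertices receive the standard basis.

Partition $V$ into blocks, namely the edges of $M$ and the single uncovered
vertices. For each block, choose a label in $[d]$ uniformly and independently,
and let $a(v)$ be the label of the block containing $v$. Consider the random
product state
\[
 \xi=\bigotimes_{v\in V}\xi_{v,a(v)}.
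\]
If $e\in M$, its two ends have the same label, and Lemma \ref{lemma:schmidt}
gives $\mathbb E\langle\xi,h_e\xi\rangle\ge\|h_e\|/d$. If $e=\{u,v\}\notin M$,
then $u$ and $v$ lie in different blocks, so their labels are independent. The
vectors $\xi_{u,a}\otimes\xi_{v,b}$ form an orthonormal basis of $\HH_e$, and
therefore $\mathbb E\langle\xi,h_e\xi\rangle=\tr h_e/d^2$. The expected energy is
thus at least the stated quantity.

Each term depends on at most two labels, so the expected energy conditioned on
any partial labeling can be computed in polynomial time. Fix the labels one at a
time, always choosing a value that maximizes this conditional expectation. The
conditional expectation never decreases, so the final product state has the
required energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $H$ is strictly quadratic, both partial traces of $h_e$ equal
$(\tr h_e/d)I$. Hence $c(h_e)=\tr h_e/d$. Compute a maximum weight matching $M$
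for the weights $w_e=\|h_e\|-\tr h_e/d$, using Theorem \ref{thm:edmonds}, and
apply Proposition \ref{prop:rounding} to it. The resulting product state has
energy at least
\[
 \frac1d\Bigl(\sum_{e\in M}\|h_e\|+\sum_{e\in E\setminus M}c(h_e)\Bigr)
 =\frac1d\Bigl(\sum_{e\in E}c(h_e)+\nu(G,w)\Bigr),
\]
which is at least $\lmax(H)/d$ by Theorem \ref{thm:bound}.
\end{proof}

\begin{remark}
Lemma \ref{lemma:schmidt} holds for every unit vector $\phi$, so approximate top
eigenvectors suffice. An error of at most $\delta$ in each weight changes the
weight of any matching by at most $|V|\delta/2$. Consequently, for rational
input, the algorithm finds a product state of energy at least $\lmax(H)/d-\delta$
in time polynomial in the input length and $\log(1/\delta)$.
\end{remark}

\section{Monogamy of entanglement and the matching polytope}\label{sec:monogamy}

We now specialize to terms of rank one. For a unit vector $\phi\in\HH_e$, the
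number $s(\phi)=c(\phi\phi^*)$ is the largest squared Schmidt coefficient of
$\phi$ over all bipartitions of $e$. It is the threshold of the standard fidelity
witness: a state whose fidelity with $\phi$ exceeds $s(\phi)$ is genuinely
multipartite entangled \cite{Bou}. The next proposition describes how the
violations of such witnesses can be distributed over a system.

\begin{proposition}\label{prop:witness}
Let $G=(V,E)$ be a simple hypergraph. For each $e\in E$, let $\phi_e\in\HH_e$ be
a unit vector with $s_e=s(\phi_e)<1$. Then, for every density matrix $\rho$ on
$\HH_V$, the vector with coordinates
\[
 x_e=\max\Bigl\{0,\ \frac{\langle\phi_e,\rho_e\phi_e\rangle-s_e}{1-s_e}\Bigr\}
\]
lies in $\mathcal P(G)$.
\end{proposition}
\begin{proof}
Let $w\in\R^E$ be non-negative. Put $w'_e=w_e$ if $x_e>0$, and $w'_e=0$
otherwise. Define
\[
 h_e=\frac{w'_e}{1-s_e}\,\phi_e\phi_e^*,\qquad H=\sum_{e\in E}h_e.
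\]
Then $c(h_e)=w'_es_e/(1-s_e)$ and $\|h_e\|-c(h_e)=w'_e$. Theorem \ref{thm:hyper}
gives
\[
 \sum_ew_ex_e=\tr(\rho H)-\sum_ec(h_e)\le\nu(G,w')\le\nu(G,w).
\]
By Lemma \ref{lemma:separation}, $x\in\mathcal P(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Given $\rho$, choose for each edge $e$ a maximally entangled vector $\phi_e$
attaining $F_e(\rho)$. Then $s(\phi_e)=1/d$, and Proposition \ref{prop:witness}
shows that $x(\rho)\in\mathcal P(G)$.

Conversely, let $M$ be a matching. Let $\rho$ equal $\Omega\Omega^*$ on each edge
of $M$, and be maximally mixed on the uncovered vertices. For $e\in M$, we have
$F_e(\rho)=1$. For $e\notin M$, we have $\rho_e=I/d^2$, so $F_e(\rho)=1/d^2$.
Thus $x(\rho)$ is the indicator vector of $M$.
\end{proof}

\begin{remark}
By Theorem \ref{thm:edmonds}, every state satisfies
$\sum_{e\ni v}x_e(\rho)\le1$ at each vertex $v$, and
\[
 \sum_{e\subset U}x_e(\rho)\le\frac{|U|-1}{2}
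\]
for each set $U$ of odd size. The vertex inequalities and the case $|U|=3$
correspond to the star and triangle bounds of \cite[Theorem C]{JKKSW}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:me}]
We have $c(w_eP_e)=w_e/d$ and $\|w_eP_e\|-c(w_eP_e)=(1-1/d)w_e$. Substitute these
values in Theorem \ref{thm:bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
We may assume that $W>0$. Let $\mu=\nu(G,w)/W$. In the state $\sigma_M$, the
projection $P_e$ has expectation $1$ if $e\in M$, and $1/d^2$ otherwise. By
Corollary \ref{cor:me},
\begin{equation}\label{eq:ratio}
 \frac{\tr(H\sigma_M)}{\lmax(H)}
 \ge\frac{1/d^2+(1-1/d^2)\mu}{1/d+(1-1/d)\mu}
 =\frac{1+(d^2-1)\mu}{d\,(1+(d-1)\mu)}.
\end{equation}
The right side is increasing in $\mu$. Theorem \ref{thm:vizing} gives
$\mu\ge1/(\Delta+1)$, and at this value the right side equals
$(\Delta+d^2)/(d(\Delta+d))$.

For even $\Delta$, take the complete graph on $\Delta+1$ vertices, with unit
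weights and EPR terms. Then $\mu=1/(\Delta+1)$, and equality holds in
\eqref{eq:ratio} by Proposition \ref{prop:tight}(ii).

Finally, the ratio is at least $1/2$ if and only if $d^2\ge(d-2)\Delta$. For
$\Delta\le8$, this follows from $d^2-8(d-2)=(d-4)^2\ge0$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

For a non-zero positive $2$-local Hamiltonian $H$, let $\kappa$ be the maximum of
$d\,c(h_e)/\tr h_e$ over its non-zero terms. Then $1\le\kappa\le d$, and
$\kappa=1$ exactly when $H$ is strictly quadratic. Applying Proposition
\ref{prop:rounding} to a matching that attains the bound of Theorem
\ref{thm:bound} gives a product state of energy at least $\lmax(H)/(\kappa d)$.

Theorem \ref{thm:bound} alone cannot solve Problem \ref{prob:gk} in general,
because it ignores conflicts between one-body parts. Consider a star with $d$
edges, whose $a$-th term acts as $b_ab_a^*$ on the center and as the identity on
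the leaf. Then $H=I$, while the bound equals $d^2$.

\begin{problem}
Does Theorem \ref{thm:main} hold for every $d\ge3$ without the assumption that
$H$ is strictly quadratic?
\end{problem}

The bound \eqref{eq:old} was proved in \cite{JKKSW} by a sum-of-squares
certificate of degree $6$. Our argument uses an actual eigenvector and an
induction whose length grows with $|V|$, so it gives no certificate of bounded
degree for Corollary \ref{cor:me}. The algorithm does not need one, since its
upper bound is computed by the matching itself.

One may also ask for analogues of Theorem \ref{thm:polytope} for other measures
of entanglement. Let $d=2$, and let $C_e$ be the concurrence of $\rho_e$
\cite{Woo}. If every single-qubit marginal of $\rho$ is maximally mixed, then each
$\rho_e$ is Bell-diagonal in suitable local bases, and $C_e=x_e(\rho)$. The
concurrences of such a state therefore form a point of the matching polytope.
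This fails for general states: the $n$-qubit W state has $C_e=2/n$ on every pair
\cite{DVC}. That vector is the average of the indicator vectors of the $n$
spanning stars, which suggests replacing matchings by \emph{star forests}, that
is, vertex-disjoint unions of stars.

\begin{problem}
Does the vector of pairwise concurrences of every $n$-qubit state lie in the
convex hull of the indicator vectors of star forests?
\end{problem}

A positive answer would give $\sum_eC_e\le n-1$, so that the W state would
maximize the average pairwise concurrence.

\end{document}
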